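\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rev}{\text{\textsc{Rev}}}
\newcommand{\SRev}{\text{\textsc{SRev}}}

\begin{document}

\title{The Exact Cost of Selling Separately\\ under Monotone Hazard Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any number of goods and any number of buyers, we determine the fraction of
the optimal revenue that separate auctions guarantee when the values are
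independent and have monotone hazard rates. With $k$ goods it is exactly
$1/\max_{t\geq 0}e^{t/k}\,\PP[\Gamma_k>t]$, where $\Gamma_k$ is a sum of $k$
independent standard exponentials. This is $82.4\%$ for two goods and $74.9\%$
for three, and it decreases to $1/e$.
\end{abstract}

\tableofcontents

\section{Introduction}

Myerson (1981) showed how to sell one good optimally to any number of buyers. A
seller who has several goods can run his auction once for each of them. This is
in general not optimal, even when values are additive and independent. She can
do better by linking the sales through bundles and lotteries, and by using
mechanisms in which truth-telling is only a Bayesian equilibrium. How much
better is hard to say, because the optimal mechanism is known only in special
cases.

Hart and Nisan (2017) proposed measuring the loss by the \emph{guaranteed
fraction of optimal revenue} (\textsc{gfor}), the worst-case ratio of the
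separate revenue to the optimal revenue. For two independent goods and one
buyer, Hart and Reny (2019) proved that it is at least $62\%$, and at least
$73\%$ when the goods are regular. The exact values published so far also
concern two goods and one buyer. For more goods, or for competing buyers, only
bounds are available.

We compute the \textsc{gfor} for every number of goods and every number of
buyers, under the assumption that each value has a monotone hazard rate (MHR).
This standard condition is stronger than regularity. It holds for every
log-concave density, such as the uniform, the exponential, and the truncated
normal. Let $\Gamma_k$ be the sum of $k$ independent standard exponential random
variables, and put
\begin{equation}\label{eq:mu}
\mu_k:=\max_{t\geq 0}\;e^{t/k}\,\PP[\Gamma_k>t].
\end{equation}

\begin{quote}
\noindent\textbf{Main Result.} \emph{Let any number of additive buyers have
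independent MHR values for $k$ goods. Selling each good in its own Myerson
auction yields at least $1/\mu_k$ of the revenue of every Bayesian
incentive-compatible and individually rational mechanism. For every $k$ there is
an instance in which it yields exactly $1/\mu_k$ of the optimal revenue.}
\end{quote}

\noindent This is Theorem \ref{th:main} below. The distributions may differ
across goods and across buyers, and each good may have its own supply
constraint, such as several identical units. Some values are as follows.
\begin{center}
\begin{tabular}{c||c|c|c|c|c|c}
$k$ & $2$ & $3$ & $4$ & $5$ & $10$ & $\to\infty$\\ \hline
$1/\mu_k$ & $\sqrt e/2\approx 82.4\%$ & $74.9\%$ & $70.4\%$ & $67.3\%$ &
$59.5\%$ & $1/e\approx 36.8\%$
\end{tabular}
\end{center}

The worst case has one buyer, whose values are identically distributed shifted
exponentials, and its optimal mechanism is a single price for the bundle of all
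goods. So lotteries, asymmetries, and competition among buyers do not enlarge
the worst-case advantage of linking the sales beyond that of plain bundling.

The hazard-rate assumption is essential to the result. Without it the
\textsc{gfor} is at most about $78\%$ for two goods and tends to zero as $k$
grows (Hart and Nisan 2017). We do not determine its exact value for regular or
for arbitrary distributions.

\subsection{Some Related Work}

For one buyer and arbitrary independent goods, Giannakopoulos and Hahn (2026)
show that the \textsc{gfor} is at least $1/(1+1/2+\dots+1/k)$. They also show
that the $78\%$ upper bound is exact for two identically distributed goods. With
several buyers, Hart and Nisan (2017) obtain $50\%$ for two goods, and Babaioff,
Immorlica, Lucier, and Weinberg (2020) obtain $1/(\ln k+6)$ for $k$ goods. For
recent bounds on bundling, and on the better of bundling and separate selling,
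see Giannakopoulos and Hahn (2026) and Huang (2026).

For MHR values, the optimal revenue from one good is at least $1/e$ of the
optimal welfare (Dhangwatnotai, Roughgarden, and Yan 2015). This gives a
\textsc{gfor} of $1/e$ for all $k$, the limit of our constants. Cai and Huang
(2013) give approximation schemes for the optimal auction with MHR values.

The closest precursor of our proof is Giannakopoulos (2015), who bounds the
optimal revenue from one buyer with exponential values and deduces that bundling
is optimal when they are identically distributed. Haghpanah and Hartline (2021)
give general conditions for the optimality of bundling. Bounding revenue by
flows on the type space is the duality method of Giannakopoulos and Koutsoupias
(2018), Daskalakis, Deckelbaum, and Tzamos (2017), and Cai, Devanur, and Weinberg
(2016). Kolesnikov, Sandomirskiy, Tsyvinski, and Zimin (2022) develop it for
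several buyers in terms of vector fields. Integration along rays goes back to
Armstrong (1996), and the treatment of interim allocations through their
rearrangements appears in Hart and Reny (2015b). What we add is a single explicit
dual solution that serves all MHR distributions at once, together with a sharp
bound on the whole distribution of the virtual values that it generates.

\subsection{Organization of the Paper}

Section \ref{s:prelim} sets up the model and reduces MHR distributions to a
normal form. Section \ref{s:overview} sketches the argument. Section
\ref{s:revenue} bounds a buyer's payment by certain virtual values (Proposition
\ref{p:revenue}), and Section \ref{s:virtual} compares these with Myerson's
(Proposition \ref{p:virtual}). Section \ref{s:complete} combines the two and
proves the Main Result. Section \ref{s:further} draws some further conclusions.
The Appendix contains two elementary numerical estimates.

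\section{Preliminaries}\label{s:prelim}

\subsection{The Model}

There are $n\geq 1$ buyers and $k\geq 2$ goods, which are worthless to the
seller. Good $j$ may be given to any set of buyers in a nonempty family
$\mathcal F_j$ that is closed under taking subsets. In the basic case of one
indivisible unit, $\mathcal F_j$ consists of the sets with at most one element.

Buyer $i$ privately knows his type $X_i=(X_{i1},\dots,X_{ik})$, where
$X_{ij}\geq 0$ is his value for good $j$. The $nk$ values are independent, and
each ranges over an interval. The type space of a buyer is the product of his
$k$ intervals. Buyers are risk neutral, with utilities that are additive over
goods and quasi-linear in money.

A \emph{mechanism} maps each profile $x$ of reported types to payments and to a
lottery over $\mathcal F_1\times\dots\times\mathcal F_k$. (All functions are
Borel measurable.) Let $a_{ij}(x)$ be the probability that buyer $i$ gets good
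$j$. Averaging over the types of the other buyers gives buyer $i$'s
\emph{interim} allocation $q_i(x_i)\in[0,1]^k$, where
$q_{ij}(x_i)=\E[a_{ij}(x_i,X_{-i})]$, and his interim payment $s_i(x_i)$.

Such a pair $(q,s)$ is a one-buyer mechanism, with buyer payoff
$b(x):=q(x)\cdot x-s(x)$. It is \emph{individually rational} (IR) if $b\geq 0$.
It is \emph{incentive compatible} (IC) if no type gains by reporting another,
that is, if
\begin{equation}\label{eq:IC}
b(x')-b(x)\geq q(x)\cdot(x'-x)\qquad\text{for all types }x,x'.
\end{equation}
Adding the inequality with $x$ and $x'$ interchanged gives
\begin{equation}\label{eq:monotone}
(q(x)-q(x'))\cdot(x-x')\geq 0 .
\end{equation}
In particular, $q_j$ is nondecreasing in $x_j$. We compare two revenues.

\begin{itemize}
\item The \emph{optimal revenue} $\Rev(X)$ is the supremum of
$\sum_i\E[s_i(X_i)]$ over all mechanisms in which every $(q_i,s_i)$ is IC and IR.
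\item The \emph{separate revenue} $\SRev(X)$ is the sum over $j$ of the optimal
revenue from selling good $j$ alone.
\end{itemize}

\subsection{Distributions}

Throughout, $Y$ (with or without indices) is a standard exponential random
variable, $z^+:=\max\{z,0\}$, and derivatives of concave or convex functions are
taken from the right.

A value is \emph{MHR} if it is distributed as $\psi(Y)$, where
$\psi:\R_+\to\R_+$ is continuous, nondecreasing, and concave. A distribution that
has a density and a nondecreasing hazard rate is of this form, with $\psi$ the
inverse of its cumulative hazard function. The definition also allows an atom at
the top of the support, and hence constant values. The interval over which the
value ranges is $\psi(\R_+)$.

Myerson's virtual value at $\psi(y)$ is the nondecreasing function
\[
\varphi(y):=\psi(y)-\psi'(y).
\]
By Myerson (1981), the optimal auction for one good allocates it to a feasible
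set with the largest sum of virtual values, and its expected revenue is the
expectation of that sum. Since the families $\mathcal F_j$ are closed under
taking subsets,
\begin{equation}\label{eq:myerson}
\SRev(X)=\sum_{j=1}^k\E\Big[\max_{S\in\mathcal F_j}\sum_{i\in S}
\varphi_{ij}(Y_{ij})^+\Big],
\end{equation}
where $\varphi_{ij}$ belongs to $X_{ij}$ and the $Y_{ij}$ are independent.

For $0\leq u\leq 1$ define the \emph{revenue curve}
\begin{equation}\label{eq:R}
R(u):=\E\big[\varphi(Y)^+\one_{Y>\ln(1/u)}\big]
=\inf_{z\geq 0}\big\{zu+\E\big[(\varphi(Y)^+-z)^+\big]\big\}.
\end{equation}
The two expressions agree because $\varphi$ is nondecreasing. The derivative of
$\psi(y)e^{-y}$ is $-\varphi(y)e^{-y}$. So if $\varphi$ changes sign at $y^*$,
then $R(u)=u\,\psi(\ln(1/u))$ for $u\leq e^{-y^*}$, and $R$ is constant from
there on.

\subsection{Change of Units}

Let $0\leq c\leq 1$. Call $\psi$ \emph{normalized with floor $c$} if it is
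concave and nondecreasing, has slope at most $1$, and equals $c+y$ on $[0,1-c]$.
Equivalently,
\begin{equation}\label{eq:mixture}
\psi(y)=c+\int\min\{y,w\}\,\pi(\mathrm{d}w)
\end{equation}
for a probability measure $\pi$ on $[1-c,\infty]$, namely the one with
$\pi((y,\infty])=\psi'(y)$. The virtual value is then negative before $1-c$ and
nonnegative after it, and so
\begin{equation}\label{eq:Rnormal}
R(u)=
\begin{cases}
u\,\psi(\ln(1/u)), & u<e^{c-1},\\
e^{c-1}, & u\geq e^{c-1}.
\end{cases}
\end{equation}

When it is measured in units of its monopoly price, every MHR value is a mixture
of normalized ones, and the mixture preserves the distribution of the positive
part of the virtual value.

\begin{lemma}\label{l:normal}
Let $\psi(Y)$ be MHR, with virtual value $\varphi$. There are a constant
$m\geq 0$, a random variable $C\in[0,1]$ independent of $Y$, and normalized
functions $\psi_c$ with floor $c$ and virtual value $\varphi_c$, such that
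$m\psi_C(Y)$ is distributed as $\psi(Y)$ and $m\varphi_C(Y)^+$ is distributed as
$\varphi(Y)^+$. Almost surely the range of $m\psi_C$ lies in that of $\psi$.
\end{lemma}

\begin{proof}
If $\psi\equiv 0$ take $m=0$. Otherwise let $y^*:=\inf\{y:\varphi(y)\geq 0\}$,
which is at most $1$ by concavity, and let $m:=\psi(y^*)$. Then
$\psi'(y^*)\leq m$, and $\psi'\geq m$ on $[0,y^*)$. The first inequality shows
that $m>0$, so we may choose units in which $m=1$.

Define $\Lambda:[0,1]\to[0,y^*]$ to be $0$ up to $\psi(0)$, and to be the inverse
of $\psi$ from there on. It is convex, its slopes lie in $[0,1]$, and
$\Lambda(1)=y^*$. For $x<1$ we have $\PP[\psi(Y)>x]=e^{-\Lambda(x)}$. The
function $e^{-\Lambda}(1-\Lambda')$ is nonincreasing and right-continuous, with
values in $[0,1]$. Hence there is a random variable $C\in[0,1]$ with
\[
\PP[C>x]=e^{-\Lambda(x)}(1-\Lambda'(x))\qquad(0\leq x<1).
\]
Note that $C\geq\psi(0)$ almost surely. The Lipschitz functions
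$e^{-\Lambda(x)}$ and $\PP[C+Y>x]=\E[e^{-(x-C)^+}]$ both solve
$g(x)+g'(x)=\PP[C>x]$ almost everywhere, with $g(0)=1$. They therefore coincide
on $[0,1]$.

Put $\psi_c(y):=c+y$ for $y\leq 1-c$, and $\psi_c(y):=\psi(y^*+y-1+c)$ for
$y\geq 1-c$. This function is normalized with floor $c$. By the last paragraph,
$\psi_C(Y)$ and $\psi(Y)$ have the same distribution below $1$, where both
virtual values are negative. The remaining event $\{Y\geq 1-C\}$ has probability
$e^{-y^*}$, and conditional on it $Y-1+C$ is a standard exponential. So on this
event $(\psi_C(Y),\varphi_C(Y))$ is distributed as $(\psi(Y),\varphi(Y))$ is on
the event $\{Y\geq y^*\}$.
\end{proof}

\subsection{The Constant}

Write $\mu$ for $\mu_k$. The density, the tail, and the inverse hazard rate of
$\Gamma_k$ are
\[
f(t):=\frac{t^{k-1}e^{-t}}{(k-1)!},\qquad N(t):=\PP[\Gamma_k>t],\qquad
h(t):=\frac{N(t)}{f(t)}=\sum_{i=0}^{k-1}\frac{(k-1)!}{(k-1-i)!}\,t^{-i}.
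\]
The function $h$ is convex and decreases strictly from $\infty$ to $1$. It
satisfies
\begin{equation}\label{eq:ode}
h'(t)=-1+h(t)-\frac{k-1}{t}\,h(t).
\end{equation}
Define $p$ and $\tau$ by
\[
h(p)=k,\qquad h(\tau)=\tau .
\]
Since $h(k)<k$, we have $p<k=h(p)$, and thus also $p<\tau$. The derivative of
$e^{t/k}N(t)$ has the sign of $h(t)-k$, so the maximum in (\ref{eq:mu}) is
attained at $p$:
\begin{equation}\label{eq:Nbound}
N(t)\leq\mu e^{-t/k}\quad\text{for all }t\geq 0,\text{ with equality at }t=p.
\end{equation}
For $k=2$ we get $p=1$ and $\mu=2/\sqrt e$.

\section{Overview of the Proof}\label{s:overview}

The optimal revenue is not monotone in the distribution of values (Hart and Reny
2015a). We therefore cannot simply replace each value by a larger one with an
exponential tail. Instead we write a buyer's values as $\psi_j(Y_j)$ and work in
the coordinates $Y=(Y_1,\dots,Y_k)$, whose distribution is the same for all MHR
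buyers.

In these coordinates we use two families of incentive constraints. The first are
local constraints along a fixed vector field. The second compare two types that
differ by an exchange of two coordinates of $Y$. Together they bound the expected
payment by $\sum_j\E[q_j\,\V_j\psi_j]$, where the new virtual value $\V_j\psi_j$
depends on all of $Y$ but is \emph{linear} in $\psi_j$ (Proposition
\ref{p:revenue}). By Lemma \ref{l:normal} and (\ref{eq:mixture}), it remains to
study the functions $\psi(y)=c+\min\{y,w\}$.

With one buyer it would be enough to bound the mean of $(\V_j\psi_j)^+$. With
several buyers it is not, because the seller can give the good to whichever buyer
has the highest new virtual value, and so the upper tails matter. We show that on
an event of probability $u$ on which the good is allocated, the new virtual value
contributes at most $\mu R(u)$, \emph{for every $u$} (Proposition
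\ref{p:virtual}). This is the core of the proof. The exchanges create large
virtual values at the top of a bounded support, and to control these we use the
fact that a buyer's allocation increases with his own value. Once the bound is
known for every $u$, a rearrangement of the interim allocations leads to
(\ref{eq:myerson}).

\section{Bounding the Revenue by Virtual Values}\label{s:revenue}

In this section and the next there is one buyer. Let $Y=(Y_1,\dots,Y_k)$ have
independent standard exponential coordinates, and let $T:=\sum_jY_j$, which is
distributed as $\Gamma_k$. For $y\in\R_+^k$ write $t:=\sum_jy_j$, and define a
vector field $\xi$ and a weight $\gamma$ by
\[
\xi_j(y):=
\begin{cases}
y_j+1-t/k, & t<p,\\
h(t)\,y_j/t, & t\geq p,
\end{cases}
\qquad
\gamma(t):=
\begin{cases}
h(t)/t-1, & p\leq t<\tau,\\
0, & \text{otherwise}.
\end{cases}
\]
Both are nonnegative and bounded.

\begin{lemma}\label{l:flow}
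If $B:\R_+^k\to\R_+$ is Lipschitz, then
$\E[\xi(Y)\cdot\nabla B(Y)]\leq\E[B(Y)]$.
\end{lemma}

\begin{proof}
The density of $Y$ is $e^{-t}$, and
$\mathrm{div}(e^{-t}\xi)=e^{-t}(\mathrm{div}\,\xi-\sum_j\xi_j)$. Where $t<p$ the
last factor is $(k-1)-k=-1$. Where $t>p$ it is $h'+(k-1)h/t-h$, which is also
$-1$ by (\ref{eq:ode}). On the hyperplane $t=p$ the sum $\sum_j\xi_j$ equals $k$
from both sides, so the normal component of $\xi$ is continuous there. On the
face $y_j=0$ we have $\xi_j=1-t/k>0$ when $t<p$, and $\xi_j=0$ when $t\geq p$.

Apply the divergence theorem to the regions $t<p$ and $p<t<M$, and let
$M\to\infty$. The boundary term at $t=M$ vanishes in the limit because $B$ grows
at most linearly. We obtain
\[
\E[\xi\cdot\nabla B]=\E[B]-\sum_{j=1}^k\int_{y_j=0,\;t<p}
B(y)\Big(1-\frac tk\Big)e^{-t}\dd y_{-j}\leq\E[B].
\]
\end{proof}

For a Lipschitz function $\psi$ on $\R_+$ that is concave or convex, define the
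random variable
\begin{equation}\label{eq:V}
\V_j\psi:=\psi(Y_j)-\psi'(Y_j)\,\xi_j(Y)
+\gamma(T)\Big(\psi(Y_j)-\frac1k\sum_{l=1}^k\psi(Y_l)\Big).
\end{equation}
It is linear in $\psi$, and it equals $c$ when $\psi$ is the constant $c$.

\begin{proposition}\label{p:revenue}
Let $X_j=\psi_j(Y_j)$, where each $\psi_j:\R_+\to\R_+$ is Lipschitz,
nondecreasing, and concave. Every IC and IR one-buyer mechanism $(q,s)$ satisfies
\[
\E[s(X)]\leq\sum_{j=1}^k\E\big[q_j(X)\,\V_j\psi_j\big].
\]
\end{proposition}

\begin{proof}
Write $x(y):=(\psi_1(y_1),\dots,\psi_k(y_k))$ and $B(y):=b(x(y))$. The function
$B$ is nonnegative by IR and Lipschitz by (\ref{eq:IC}). When only $y_j$
increases, (\ref{eq:IC}) places the increment of $B$ between the increment of
$\psi_j$ multiplied by the initial value of $q_j$ and the same increment
multiplied by the final value of $q_j$. Since $q_j$ is monotone along this line,
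$\partial_jB(y)=q_j(x(y))\psi_j'(y_j)$ almost everywhere. By Lemma \ref{l:flow},
\begin{equation}\label{eq:first}
\E[s(X)]=\E[q(X)\cdot X-B(Y)]\leq
\sum_j\E\big[q_j(X)\big(\psi_j(Y_j)-\psi_j'(Y_j)\xi_j(Y)\big)\big].
\end{equation}

Next fix $j<l$. Let $Y'$ be $Y$ with coordinates $j$ and $l$ exchanged, and let
$X':=x(Y')$. The pairs $(Y,Y')$ and $(Y',Y)$ have the same distribution, and the
exchange does not change $T$. So (\ref{eq:monotone}) gives
\[
2\,\E[\gamma(T)\,q(X)\cdot(X-X')]
=\E[\gamma(T)\,(q(X)-q(X'))\cdot(X-X')]\geq 0 .
\]
Here
\[
q(X)\cdot(X-X')=q_j(X)\big(\psi_j(Y_j)-\psi_j(Y_l)\big)
+q_l(X)\big(\psi_l(Y_l)-\psi_l(Y_j)\big).
\]
Summing over all pairs $j<l$ and dividing by $k$ yields
\[
0\leq\sum_j\E\Big[q_j(X)\,\gamma(T)
\Big(\psi_j(Y_j)-\frac1k\sum_l\psi_j(Y_l)\Big)\Big].
\]
Adding this to (\ref{eq:first}) completes the proof.
\end{proof}

\section{Bounding the Virtual Values}\label{s:virtual}

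By symmetry it is enough to consider $j=1$. For $0\leq w\leq\infty$ let $V_w$ be
$\V_1\psi$ for $\psi(y)=\min\{y,w\}$, and write $V:=V_\infty$. From (\ref{eq:V}),
\begin{equation}\label{eq:Vexplicit}
V=
\begin{cases}
T/k-1, & T<p,\\
(T-h(T))/k, & p\leq T<\tau,\\
(T-h(T))\,Y_1/T, & T\geq\tau .
\end{cases}
\end{equation}
The ratio $Y_1/T$ is independent of $T$. It has density $(k-1)(1-\theta)^{k-2}$
on $[0,1]$, and mean $1/k$.

\begin{lemma}\label{l:tail}
For every $z\geq -1$ we have $\E[(V-z)^+]\leq\mu e^{-1-z}$.
\end{lemma}

\begin{proof}
We distinguish two cases according to the sign of $z$.

\medskip\noindent$\bullet$ \textbf{Case 1.} $z=-c$ with $0\leq c\leq 1$. Put
$v(t):=(t-\min\{h(t),k\})/k$. This function is continuous and increasing, with
$v(0)=-1$ and $v(\tau)=0$. When $T<\tau$ we have $V=v(T)$. When $T\geq\tau$ we
have $V\geq 0$ and $\E[V\mid T]=v(T)$. Hence
\[
\E[(V+c)^+]=\int_\sigma^\infty(v(t)+c)f(t)\dd t,\qquad\text{where }v(\sigma)=-c.
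\]
We use the identity $(tN(t))'=-(t-h(t))f(t)$.

If $\sigma\geq p$, then the inequality $x\leq e^{x-1}$ and (\ref{eq:Nbound}) give
\begin{equation}\label{eq:bundle}
\E[(V+c)^+]=\Big(c+\frac\sigma k\Big)N(\sigma)
\leq e^{c-1}e^{\sigma/k}N(\sigma)\leq\mu e^{c-1}.
\end{equation}
If $\sigma<p$, then $\sigma=k(1-c)$. Integrating by parts and using
(\ref{eq:Nbound}),
\begin{align*}
\E[(V+c)^+]&=\int_\sigma^p\frac{t-\sigma}{k}f(t)\dd t+\Big(c+\frac pk\Big)N(p)
=\frac1k\int_\sigma^pN(t)\dd t+N(p)\\
&\leq\mu\big(e^{-\sigma/k}-e^{-p/k}\big)+\mu e^{-p/k}=\mu e^{c-1}.
\end{align*}

\noindent$\bullet$ \textbf{Case 2.} $z>0$. We show that on $(0,\infty)$ the
variable $V$ has a density $g$ such that $e^xg(x)$ is nonincreasing. Together
with Case 1 this gives
\[
\E[(V-z)^+]=\int_0^\infty x\,g(x+z)\dd x\leq e^{-z}\,\E[V^+]\leq\mu e^{-1-z}.
\]

For $t>\tau$ put
\[
D(t):=t-h(t),\qquad H(t):=-h'(t),\qquad W(t):=h(t)+tH(t).
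\]
All three are positive, and $D$ increases from $0$ to $\infty$ with derivative
$1+H$. The density of $D(T)$ at $r>0$ can be written as $r^{k-1}e^{-r}\rho(r)$,
where
\[
\rho(D(t))=\frac{1}{(k-1)!}\cdot\frac{e^{-h}}{1+H}\Big(\frac tD\Big)^{k-1}.
\]
Differentiating (\ref{eq:ode}) gives $h''=(k-1)W/t^2-H$. Using this and
$t(1+H)-D=W$, we find
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\ln\rho(D(t))
&=H+\frac{h''}{1+H}-\frac{(k-1)W}{tD}\\
&=\frac{1}{1+H}\Big(H^2-\frac{(k-1)W}{t^2}\cdot\frac WD\Big).
\end{align*}
Now $(k-1)W/t^2\geq H$ because $h$ is convex, and $W/D\geq tH/D\geq H$. So $\rho$
is nonincreasing.

Finally, $V>0$ only when $T>\tau$, and then $V=D(T)\cdot Y_1/T$. For $x>0$,
therefore,
\begin{align*}
g(x)&=\int_x^\infty r^{k-1}e^{-r}\rho(r)\,
\frac{k-1}{r}\Big(1-\frac xr\Big)^{k-2}\dd r\\
&=(k-1)\,e^{-x}\int_0^\infty a^{k-2}e^{-a}\rho(a+x)\dd a ,
\end{align*}
and the last integral is nonincreasing in $x$.
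\end{proof}

Truncating the value does not increase the tail above any level that lies below
the point of truncation.

\begin{lemma}\label{l:truncate}
For all $z\leq w<\infty$ we have $\E[(V_w-z)^+]\leq\E[(V-z)^+]$.
\end{lemma}

\begin{proof}
If $Y_1\geq w$, then (\ref{eq:V}) gives $V_w\geq w\geq z$. If $Y_1<w$, then
$V_w-V=\gamma(T)\sum_l(Y_l-w)^+/k\geq 0$. In both cases
$(z-V_w)^+\leq(z-V)^+$.

Also $V-V_w=\V_1\chi$ for $\chi(y):=(y-w)^+$. The last term of (\ref{eq:V}) has
mean zero, by the symmetry of $Y$. Thus Lemma \ref{l:flow}, applied to
$B(y)=\chi(y_1)$, gives $\E[V]\geq\E[V_w]$. The claim now follows from the
identity $(x-z)^+=x-z+(z-x)^+$.
\end{proof}

For higher levels we must bound $V_w$ where it exceeds $w$. Call a Borel set
$A\subseteq\R_+^k$ \emph{increasing in $y_1$} if raising the first coordinate of
a point of $A$ gives another point of $A$. We identify $A$ with the event
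$\{Y\in A\}$.

\begin{lemma}\label{l:top}
If $w<\infty$ and $A$ is increasing in $y_1$, then
$\E[V_w\one_A]\leq\mu w\,\PP[A]$.
\end{lemma}

\begin{proof}
Suppose that $Y_1<w$. If $\gamma(T)=0$, then $V_w=Y_1-\xi_1(Y)\leq w$. If
$\gamma(T)>0$, then $\xi_1(Y)=(1+\gamma(T))Y_1$, and so
$V_w=-\gamma(T)\sum_l\min\{Y_l,w\}/k\leq 0$. Suppose instead that $Y_1\geq w$.
Then the first term of the sum $\sum_l\min\{Y_l,w\}$ is $w$, and so
$V_w\leq w+w(1-1/k)\gamma(T)$. Altogether,
\begin{equation}\label{eq:top}
\E[V_w\one_A]\leq w\,\PP[A]+w\Big(1-\frac1k\Big)\E[\gamma(T)\one_A].
\end{equation}

For fixed $y_2,\dots,y_k$, the set $A$ is either empty or a half-line in $y_1$.
Conditional on that half-line, $T$ is a constant $a\geq 0$ plus a standard
exponential. The function $\gamma$ vanishes before $p$ and is nonincreasing after
it, so $\int_0^\infty\gamma(a+x)e^{-x}\dd x$ is largest at $a=p$. Hence
\[
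\E[\gamma(T)\one_A]\leq\bar\gamma\,\PP[A],\qquad
\bar\gamma:=\int_0^\infty\gamma(p+x)e^{-x}\dd x .
\]

It remains to estimate $\bar\gamma$. On $[p,\tau)$ we have
$1+\gamma=h/t\leq k/t$, and so (\ref{eq:ode}) yields
\[
\gamma'=-\frac1t-(1+\gamma)\Big(\frac kt-1\Big)\leq-\gamma(1+\gamma).
\]
Thus $(1+1/\gamma)'\geq 1+1/\gamma$ there. By Lemma \ref{l:numbers} in the
Appendix, $\gamma(p)=k/p-1\leq 1$. It follows that $\gamma(p+x)\leq 1/(2e^x-1)$
for all $x\geq 0$, and
\[
\bar\gamma\leq\int_0^\infty\frac{e^{-x}}{2e^x-1}\dd x=2\ln 2-1<0.39 .
\]
The same lemma gives $0.39(1-1/k)\leq\mu-1$. Substituting in (\ref{eq:top})
proves the claim.
\end{proof}

We can now compare the new virtual values with the revenue curve.

\begin{proposition}\label{p:virtual}
Let $\psi$ be normalized, with revenue curve $R$, and let $A$ be increasing in
$y_1$. Then
\[
\E[(\V_1\psi)\,\one_A]\leq\mu\,R(\PP[A]).
\]
\end{proposition}

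\begin{proof}
Let $c$ be the floor of $\psi$, and put $u:=\PP[A]$. We may assume that $u>0$. By
(\ref{eq:V}) and (\ref{eq:Rnormal}), both sides of the inequality are linear in
the measure $\pi$ of (\ref{eq:mixture}). So we may take $\psi(y)=c+\min\{y,w\}$
with $1-c\leq w\leq\infty$. The left side is then $cu+\E[V_w\one_A]$. For every
finite $z\in[-1,w]$, Lemmas \ref{l:tail} and \ref{l:truncate} give
\begin{equation}\label{eq:z}
\E[V_w\one_A]\leq zu+\E[(V_w-z)^+]\leq zu+\mu e^{-1-z}.
\end{equation}
Put $x:=\ln(1/u)$.

\medskip\noindent$\bullet$ \textbf{Case 1.} $x\leq 1-c$. Taking $z=-c$ in
(\ref{eq:z}), we get
\[
cu+\E[V_w\one_A]\leq\mu e^{c-1}=\mu R(u).
\]

\noindent$\bullet$ \textbf{Case 2.} $1-c<x\leq w$. Take $z=x-1$ in (\ref{eq:z}),
so that $e^{-1-z}=u$. Since $c+x\geq 1$ and $\mu\geq 1$,
\[
cu+\E[V_w\one_A]\leq u(c+x+\mu-1)\leq\mu u(c+x)=\mu R(u).
\]

\noindent$\bullet$ \textbf{Case 3.} $x>w$. By Lemma \ref{l:top},
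\[
cu+\E[V_w\one_A]\leq cu+\mu wu\leq\mu u(c+w)=\mu R(u).
\]
\end{proof}

\section{Completing the Proof}\label{s:complete}

We first bound a buyer's expected payment in terms of the distributions of his
$k$ allocation probabilities.

\begin{proposition}\label{p:one}
Let $X=(X_1,\dots,X_k)$ have independent MHR coordinates, with revenue curves
$R_1,\dots,R_k$. Every IC and IR one-buyer mechanism $(q,s)$ satisfies
\[
\E[s(X)]\leq\mu_k\sum_{j=1}^k\int_0^1R_j\big(\PP[q_j(X)>\lambda]\big)\dd\lambda .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:normal} we may write $X_j=m_j\psi_{j,C_j}(Y_j)$, where
$C_1,\dots,C_k$ and $Y_1,\dots,Y_k$ are all independent. Let $\varphi_{j,c}$ and
$R_{j,c}$ be the virtual value and the revenue curve of $\psi_{j,c}$.

Condition on $C=(C_1,\dots,C_k)$. The mechanism is still IC and IR on the types
that remain possible. The event $\{q_j(X)>\lambda\}$ is increasing in $y_j$, by
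(\ref{eq:monotone}). Denote its conditional probability by $U_j(\lambda)$. Since
$q_j=\int_0^1\one_{q_j>\lambda}\dd\lambda$, Propositions \ref{p:revenue} and
\ref{p:virtual} give
\[
\E[s(X)\mid C]\leq\mu_k\sum_j\int_0^1m_jR_{j,C_j}(U_j(\lambda))\dd\lambda .
\]
By (\ref{eq:R}), for every $z\geq 0$,
\[
m_jR_{j,C_j}(U_j(\lambda))\leq zU_j(\lambda)
+\E\big[(m_j\varphi_{j,C_j}(Y_j)^+-z)^+\mid C\big].
\]
Take expectations, and recall that $m_j\varphi_{j,C_j}(Y_j)^+$ is distributed as
the positive part of the virtual value of $X_j$. Taking the infimum over $z$ and
using (\ref{eq:R}) once more, we obtain
\[
\E\big[m_jR_{j,C_j}(U_j(\lambda))\big]\leq R_j\big(\PP[q_j(X)>\lambda]\big),
\]
which gives the result.
\end{proof}

\begin{theorem}\label{th:main}
Let $n$ buyers have independent MHR values for $k$ goods. Then
\[
\frac{\SRev(X)}{\Rev(X)}\geq\frac{1}{\mu_k}
\]
whenever $\Rev(X)>0$. For every $n$ and $k$ there is an instance, with one unit
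of each good, in which equality holds.
\end{theorem}

\begin{proof}
Take any mechanism whose interim rules $(q_i,s_i)$ are IC and IR. For each $i$
and $j$, rank the types of buyer $i$ by $q_{ij}(X_i)$, breaking ties by an
independent uniform random variable. This produces a standard exponential random
variable $\tilde Y_{ij}$, a function of $X_i$ and the tie-breaker, such that
$q_{ij}(X_i)$ is almost surely a nondecreasing function of $\tilde Y_{ij}$.

If $u=\PP[q_{ij}(X_i)>\lambda]$, then the events $\{q_{ij}(X_i)>\lambda\}$ and
$\{\tilde Y_{ij}>\ln(1/u)\}$ coincide almost surely. So by (\ref{eq:R}),
\[
\int_0^1R_{ij}\big(\PP[q_{ij}(X_i)>\lambda]\big)\dd\lambda
=\E\big[\varphi_{ij}(\tilde Y_{ij})^+q_{ij}(X_i)\big]
=\E\big[\varphi_{ij}(\tilde Y_{ij})^+a_{ij}(X)\big].
\]
The last equality holds because $(X_i,\tilde Y_{ij})$ is independent of $X_{-i}$.
Apply Proposition \ref{p:one} to each buyer. Since $(a_{ij}(X))_i$ comes from a
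lottery over $\mathcal F_j$, we get
\begin{align*}
\sum_i\E[s_i(X_i)]
&\leq\mu_k\sum_j\E\Big[\sum_i\varphi_{ij}(\tilde Y_{ij})^+a_{ij}(X)\Big]\\
&\leq\mu_k\sum_j\E\Big[\max_{S\in\mathcal F_j}
\sum_{i\in S}\varphi_{ij}(\tilde Y_{ij})^+\Big].
\end{align*}
For each fixed $j$, the variables $\tilde Y_{1j},\dots,\tilde Y_{nj}$ are
independent standard exponentials. By (\ref{eq:myerson}), the right side is
therefore $\mu_k\SRev(X)$.

For equality, let $c:=1-p/k\in(0,1)$. Give the first buyer the values $c+Y_j$,
and give all other buyers the value zero for every good. The optimal price for a
single good is $1$, and it is accepted with probability $e^{c-1}=e^{-p/k}$. Thus
$\SRev(X)=ke^{-p/k}$. The bundle of all goods at price $k$ is accepted when
$kc+T\geq k$, that is, when $T\geq p$. By (\ref{eq:Nbound}) its revenue is
$kN(p)=\mu_k\,ke^{-p/k}$.
\end{proof}

\noindent\textbf{Remark.} For two goods the extremal values are $1/2+Y_1$ and
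$1/2+Y_2$. Separate prices of $1$ earn $2/\sqrt e$, and the bundle at price $2$
earns $4/e$.

\section{Dominant Strategies and Many Goods}\label{s:further}

The separate Myerson auctions are deterministic and ex post individually
rational, and truth-telling in them is a dominant strategy. Theorem \ref{th:main}
therefore also bounds the price of these properties. With independent MHR values,
requiring all three costs at most a factor of $\mu_k$ in revenue.

The constant depends only on how many goods each buyer cares about. It does not
depend on the total number for sale.

\begin{theorem}\label{th:sparse}
Let there be any finite numbers of buyers and goods, with independent MHR values.
Suppose that each buyer's value is identically zero for all but at most $k$
goods. Then $\Rev(X)\leq\mu_k\SRev(X)$.
\end{theorem}

\begin{proof}
Each buyer's interim rule is a one-buyer mechanism for $k$ goods, since his
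allocation of the other goods does not affect his payoff. (Add worthless goods if
necessary.) Proposition \ref{p:one} applies to it, and the rest of the proof of
Theorem \ref{th:main} is unchanged.
\end{proof}

Applying Theorem \ref{th:sparse} to the extremal instance for $k-1$ goods shows
that $\mu_{k-1}\leq\mu_k$ for $k\geq 3$. We have $\mu_k=e^{p/k}N(p)<e$. We also
have $\mu_k\geq e^{1-\varepsilon}N((1-\varepsilon)k)$ for every
$0<\varepsilon<1$, and the right side tends to $e^{1-\varepsilon}$ by the law of
large numbers. So $\mu_k$ increases to $e$, the factor that comes from comparing
revenue with welfare.

\bigskip\noindent\textbf{Remark.} Consider one buyer with values $c+Y_j$, where
$0\leq c\leq 1-p/k$. Then $\sigma\geq p$ in the proof of Lemma \ref{l:tail}, and
Proposition \ref{p:revenue} together with (\ref{eq:bundle}) gives
$\Rev(X)\leq(kc+\sigma)N(\sigma)$. This is the revenue from offering the bundle
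at price $kc+\sigma$, which is therefore optimal. The case $c=0$ is the theorem
of Giannakopoulos (2015).

\appendix

\section{Appendix: Two Numerical Estimates}

\begin{lemma}\label{l:numbers}
For every $k\geq 2$ we have $p\geq k/2$ and $\mu_k\geq 1+0.39(1-1/k)$.
\end{lemma}

\begin{proof}
The first claim is equivalent to $h(k/2)\geq k$. For the second we use
$\mu_k\geq\sqrt e\,N(k/2)$, which is (\ref{eq:mu}) with $t=k/2$.

For $k=2$ we have $h(1)=2$ and $\sqrt e\,N(1)=2/\sqrt e>1.21>1.195$. For $k=3$ we
have $h(3/2)=29/9>3$ and $\sqrt e\,N(3/2)=29/(8e)>1.33>1.26$.

Let $k\geq 4$, and put $\delta:=f(k/2)=2e^{-k/2}(k/2)^k/k!$. Stirling's
inequality $k!\geq\sqrt{2\pi k}\,(k/e)^k$ gives
\[
(k+1)\,\delta\leq(k+1)\sqrt{\frac{2}{\pi k}}\,\Big(\frac{\sqrt e}{2}\Big)^k .
\]
The right side is less than $0.93$ at $k=4$. From one $k\geq 4$ to the next it is
multiplied by at most $(6/5)\sqrt e/2<1$. Hence $\delta\leq 1/(k+1)$. Moreover,
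\[
1-N(k/2)=\sum_{i\geq k}\frac{e^{-k/2}(k/2)^i}{i!}\leq\delta ,
\]
because the first term is $\delta/2$ and each later term is at most half of the
one before it. Therefore $N(k/2)\geq k/(k+1)\geq k\delta$. This shows that
$h(k/2)\geq k$, and that $\mu_k\geq\sqrt e\,k/(k+1)$. For $k=4$ and $k=5$ the
last quantity is at least $4\sqrt e/5>1.318>1+0.39\cdot 4/5$. For $k\geq 6$ it is
at least $6\sqrt e/7>1.41>1.39$.
\end{proof}

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}}

\item Armstrong, M. (1996), ``Multiproduct Nonlinear Pricing,''
\emph{Econometrica} 64, 51--75.

\item Babaioff, M., N. Immorlica, B. Lucier, and S. M. Weinberg (2020), ``A
Simple and Approximately Optimal Mechanism for an Additive Buyer,''
\emph{Journal of the ACM} 67(4), Article 24.

\item Cai, Y., N. R. Devanur, and S. M. Weinberg (2016), ``A Duality Based
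Unified Approach to Bayesian Mechanism Design,'' \emph{STOC 2016};
\emph{arXiv} 1812.01577.

\item Cai, Y. and Z. Huang (2013), ``Simple and Nearly Optimal Multi-Item
Auctions,'' \emph{SODA 2013}; \emph{arXiv} 1210.3560.

\item Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017), ``Strong Duality for a
Multiple-Good Monopolist,'' \emph{Econometrica} 85, 735--767.

\item Dhangwatnotai, P., T. Roughgarden, and Q. Yan (2015), ``Revenue
Maximization with a Single Sample,'' \emph{Games and Economic Behavior} 91,
318--333.

\item Giannakopoulos, Y. (2015), ``Bounding the Optimal Revenue of Selling
Multiple Goods,'' \emph{Theoretical Computer Science} 581, 83--96.

\item Giannakopoulos, Y. and J. Hahn (2026), ``On the Power of Determinism in
Multi-Item Auctions,'' \emph{arXiv} 2609.35711.

\item Giannakopoulos, Y. and E. Koutsoupias (2018), ``Duality and Optimality of
Auctions for Uniform Distributions,'' \emph{SIAM Journal on Computing} 47,
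121--165.

\item Haghpanah, N. and J. Hartline (2021), ``When Is Pure Bundling Optimal?''
\emph{Review of Economic Studies} 88, 1127--1156.

\item Hart, S. and N. Nisan (2017), ``Approximate Revenue Maximization with
Multiple Items,'' \emph{Journal of Economic Theory} 172, 313--347.

\item Hart, S. and P. J. Reny (2015a), ``Maximal Revenue with Multiple Goods:
Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics} 10,
893--922.

\item Hart, S. and P. J. Reny (2015b), ``Implementation of Reduced Form
Mechanisms: A Simple Approach and a New Characterization,'' \emph{Economic Theory
Bulletin} 3, 1--8.

\item Hart, S. and P. J. Reny (2019), ``The Better Half of Selling Separately,''
\emph{ACM Transactions on Economics and Computation} 7(4); \emph{arXiv}
1712.08973.

\item Huang, Y. (2026), ``A Bulow--Klemperer Theorem for Bundling and Improved
Approximation Bounds for Simple Auctions,'' \emph{arXiv} 2610.24973.

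\item Kolesnikov, A. V., F. Sandomirskiy, A. Tsyvinski, and A. P. Zimin (2022),
``Beckmann's Approach to Multi-Item Multi-Bidder Auctions,'' \emph{arXiv}
2203.06837.

\item Myerson, R. B. (1981), ``Optimal Auction Design,'' \emph{Mathematics of
Operations Research} 6, 58--73.

\end{list}

\end{document}
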